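\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Point}[equation]{\unskip}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\H{\mathscr H}
\def\R{\mathscr R}
\def\Q{\mathbf Q}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\m{\mathfrak m}
\def\bi{{\mathbf i}}
\def\bj{{\mathbf j}}
\def\bk{{\mathbf k}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}

\title{Parameter profiles and the Morita classes\\ of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipper and Mathas showed that cutting the parameter set of an Ariki--Koike
algebra into well separated pieces gives a Morita equivalence. Over a field,
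for $q\ne1$ and non--zero parameters, we find all changes of the cyclotomic
parameters which preserve the Morita classes in ranks at most $n$. They are
the changes which preserve the multiset of windows of length $n$ in the
multiplicity function of the parameters. In characteristic zero, when $q$ has
order greater than $n$, the centre in rank $n$ alone determines this multiset,
so isomorphism, Morita equivalence and derived equivalence coincide. We also
show that the separation hypothesis of Dipper and Mathas is necessary over
every commutative ring.
\end{abstract}

\section{Introduction}

Fix a commutative ring $R$, a unit $q\in R$ and a multiset
$\Q=(Q_1,\dots,Q_r)$ of elements of $R$. The {\sf Ariki--Koike algebra}
$\H_{q,\Q}(n)$ of rank $n$ has generators $T_0,\dots,T_{n-1}$, which satisfy
the braid relations of type $B_n$ together with
$$(T_0-Q_1)\cdots(T_0-Q_r)=0\quad\text{and}\quad
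  (T_i+1)(T_i-q)=0\quad(1\le i<n).$$
When $\Q$ is empty we take this algebra to be $R$ if $n=0$, and zero
otherwise. For a {\sf family} $\Pi=(\Q_1,\dots,\Q_\kappa)$ of parameter sets,
not all empty, put
$$\H_{q,\Pi}(n)=\bigoplus_{n_1+\dots+n_\kappa=n}
 \Mat_{\frac{n!}{n_1!\cdots n_\kappa!}}
 \big(\H_{q,\Q_1}(n_1)\otimes\dots\otimes\H_{q,\Q_\kappa}(n_\kappa)\big).$$
For $\kappa=1$ this is an Ariki--Koike algebra. The matrix rings have no effect
on the Morita class, but they allow us to speak of isomorphisms. All of our
isomorphisms and equivalences are $R$--linear.

Dipper and Mathas \cite[Theorem~1.1]{DM}, extending \cite{DJ,DR}, proved that
$\H_{q,\Q}(n)$ is Morita equivalent to $\H_{q,\Pi}(n)$ when $\Pi$ is a
partition of $\Q$ for which
$$f_\Pi(q,\Q)=\prod_{\alpha<\beta}\ \prod_{Q\in\Q_\alpha,\,Q'\in\Q_\beta}\
              \prod_{|a|<n}(q^aQ-Q')$$
is a unit. This is a sufficient condition, and it compares a parameter set with
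one of its own partitions. Our main result compares two arbitrary families and
gives a condition which is both necessary and sufficient.

Suppose that $R$ is a field, that $q$ has multiplicative order
$e\in\{2,3,\dots,\infty\}$ and that all parameters are non--zero. Let
$m_\alpha(v)$ be the multiplicity of $v$ in $\Q_\alpha$. The
{\sf $n$--profile} of $\Pi$ is the finite multiset of non--zero words among
$$\big(m_\alpha(v),m_\alpha(qv),\dots,m_\alpha(q^{n-1}v)\big),
  \qquad v\in R^\times,\quad 1\le\alpha\le\kappa,$$
where each word is identified with its reverse.

\begin{Theorem}\label{main}
Suppose that $R$ is a field and $q\ne1$. Let $\Pi$ and $\Pi'$ be families of
non--zero parameters and let $n\ge1$. Then the following are equivalent.
\begin{enumerate}
\item $\Pi$ and $\Pi'$ have the same $n$--profile.
\item $\H_{q,\Pi}(k)$ and $\H_{q,\Pi'}(k)$ are isomorphic for all $k\le n$.
\item They are Morita equivalent for all $k\le n$.
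\item They are derived equivalent for all $k\le n$.
\item Their centres are isomorphic for all $k\le n$.
\end{enumerate}
\end{Theorem}

For example, the parameter set can be cut into pieces which overlap, and then
no gap is needed at the cut.

\begin{Corollary}
Suppose that $R$ is a field and $q\ne1$. Let $\mathbf A$, $\mathbf B$ and
$\mathbf C$ be multisets in $R^\times$ such that $q^aQ\ne Q'$ whenever
$Q\in\mathbf A$, $Q'\in\mathbf C$ and $|a|<n$. Then
$$\H_{q,(\mathbf A\sqcup\mathbf B\sqcup\mathbf C,\,\mathbf B)}(n)\cong
  \H_{q,(\mathbf A\sqcup\mathbf B,\,\mathbf B\sqcup\mathbf C)}(n).$$
\end{Corollary}

Indeed, each set $\{v,qv,\dots,q^{n-1}v\}$ misses $\mathbf A$ or misses
$\mathbf C$, so it contributes the same words to both profiles. The
Dipper--Mathas equivalence is the case $\mathbf B=\varnothing$.

Theorem~\ref{main} also gives isomorphisms between ordinary Ariki--Koike
algebras. If $n\ge3$ and $q$ is not a root of unity then a comparison of
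profiles shows that
$$\H_{q,(1,\,q,\,q^n,\,q^{2n-1})}(n)\cong
  \H_{q,(1,\,q^{n-1},\,q^n,\,q^{2n-1})}(n).$$
Neither parameter set has a proper partition with $f_\Pi\ne0$, and the two are
not related by rescaling or inversion. By contrast, if $n\ge e$ then (i) says
that the families agree after their members are split into $q$--orbits and the
pieces are reordered, rescaled and possibly inverted.

When $n<e$, which includes every $n$ if $q$ is not a root of unity, we can
dispense with the lower ranks.

\begin{Theorem}\label{single}
Keep the assumptions of Theorem~\ref{main} and suppose that $n<e$.
\begin{enumerate}
\item $\H_{q,\Pi}(n)\cong\H_{q,\Pi'}(n)$ if and only if $\Pi$ and $\Pi'$ have
the same $n$--profile.
\item If $R$ has characteristic zero then this happens if and only if the
centres of $\H_{q,\Pi}(n)$ and $\H_{q,\Pi'}(n)$ are isomorphic. In particular,
it happens if and only if these algebras are Morita equivalent, and if and only
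if they are derived equivalent.
\end{enumerate}
\end{Theorem}

We do not know whether the hypothesis $n<e$, or the restriction on the
characteristic in (ii), can be removed. For the pairs of algebras considered in
\cite{DM}, however, we need no hypotheses at all.

\begin{Theorem}\label{converse}
Let $R$ be any commutative ring, let $\Pi$ be any partition of $\Q$ and let
$n\ge1$. Then $\H_{q,\Q}(n)$ and $\H_{q,\Pi}(n)$ are Morita equivalent if and
only if they are derived equivalent, if and only if $f_\Pi(q,\Q)$ is a unit.
\end{Theorem}

The theorem of Dipper and Mathas has been extended to other types by Hu and
Mathas \cite{HM} and by Poulain d'Andecy and Rostam \cite{PR}. The results
closest to the implication (i)$\Rightarrow$(ii) of Theorem~\ref{main} are the
isomorphism theorem of Brundan and Kleshchev \cite{BK} and Rostam's
factorization of quiver Hecke algebras over disjoint quivers \cite{Ro}; see
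also \cite{AHSW}. We deduce that implication from these results by a counting
argument from graph reconstruction \cite{Ko}. Profiles of words are familiar in
string matching \cite{Uk}. Equivalences between individual blocks with a fixed
parameter set are constructed in \cite{CR}, and the Scopes equivalences among
them are classified in \cite{CT}. Here the parameters vary and we compare whole
algebras.

Most of the work lies in recovering the profile. After the preliminaries of
section~2 we construct the isomorphisms in section~3. In section~4 we show that
certain blocks without repeated residues can be recognized from their centres,
which completes the proof of Theorem~\ref{main}. In section~5 we distinguish
these blocks from all others and deduce Theorem~\ref{single} by a triangularity
argument. Section~6 contains the proof of Theorem~\ref{converse}.

\section{Quiver Hecke algebras}

Until section~6 we assume that $R$ is a field, that $q\ne1$ and that all
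parameters are non--zero.

A {\sf weighted graph} is a graph $\Gamma$ with a weight $m_i\in\Z_{\ge0}$ at
each vertex $i$. We require that the total weight is finite, that each
component has positive total weight, and that each component is a finite path,
a cycle or a {\sf line}, that is, a two--way infinite path. A cycle of length
two has two edges. Subgraphs are always induced, isomorphisms preserve weights,
and $|P|$ is the number of vertices of $P$. A path is {\sf reduced} if its ends
have positive weight, and a cycle is {\sf full} if all of its vertices do. Let
$N_P(\Gamma)$ be the number of subgraphs of $\Gamma$ isomorphic to the finite
weighted graph $P$.

Given a family $\Pi$, join $(v,\alpha)$ to $(qv,\alpha)$ for all
$v\in R^\times$ and all $\alpha$, and give $(v,\alpha)$ the weight
$m_\alpha(v)$. The components of positive weight form a weighted graph
$\Gamma_\Pi$. They are cycles of length $e$, or lines if $e=\infty$.

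Orient each component of a weighted graph $\Gamma$ consistently. For a function
$\beta:\Gamma\to\Z_{\ge0}$ with sum $|\beta|=n$, let $\R_\beta$ be the
{\sf cyclotomic quiver Hecke algebra} \cite{KL,Rou} of highest weight
$\sum m_i\Lambda_i$, with the conventions of \cite{BK}. Its generators are
dots $x_1,\dots,x_n$, crossings $\psi_1,\dots,\psi_{n-1}$ and idempotents
$1_\bi$, where $\bi=(i_1,\dots,i_n)$ has content $\beta$. The cyclotomic
relations are $x_1^{m_{i_1}}1_\bi=0$. Put
$\R_n(\Gamma)=\bigoplus_{|\beta|=n}\R_\beta$.

\begin{Point}[Brundan--Kleshchev \cite{BK}]\label{BKiso}
If $\Q$ lies in a single $q$--orbit then
$\H_{q,\Q}(n)\cong\R_n(\Gamma_{(\Q)})$. Under this isomorphism $1_\bi$ projects
onto the simultaneous generalized eigenspace, with eigenvalues
$i_1,\dots,i_n$, of the elements $L_1=T_0$ and $L_{k+1}=q^{-1}T_kL_kT_k$.
\end{Point}

The presentation of $\R_\beta$ involves only the support of $\beta$. Applying
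the disjoint quiver isomorphism to this support gives the following.

\begin{Point}[{Rostam \cite[Theorem~6.30]{Ro}}]\label{disjoint}
Let $\beta^1,\dots,\beta^k$ be the restrictions of $\beta$ to the components of
its support. Then $\R_\beta$ is the matrix algebra of degree
$|\beta|!/(|\beta^1|!\cdots|\beta^k|!)$ over
$\R_{\beta^1}\otimes\dots\otimes\R_{\beta^k}$.
\end{Point}

In particular, $\R_\beta=0$ if some component of the support has weight zero.
Negating all dots and crossings has the effect of reversing all arrows, so by
(\ref{disjoint}) the isomorphism class of $\R_\beta$ does not depend on the
orientations. For a finite weighted graph $P$ let $\R_n^P$ be the direct sum of
the $\R_\beta$ such that $|\beta|=n$ and $\beta$ has support $P$. Summing over
isomorphism classes, we have
\begin{equation}\label{expand}
\R_n(\Gamma)\cong\bigoplus_{|P|\le n}N_P(\Gamma)\,\R_n^P.
\end{equation}

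When $f_\Pi(q,\Q)$ is a unit, \cite[Theorems~3.20 and~4.7]{DM} give an
isomorphism $\H_{q,\Q}(n)\cong\H_{q,\Pi}(n)$. We use this to split each member
of a family into $q$--orbits. Then (\ref{BKiso}) and (\ref{disjoint}) show
that, for every family $\Pi$,
\begin{equation}\label{HR}
\H_{q,\Pi}(n)\cong\R_n(\Gamma_\Pi).
\end{equation}

Say that $\beta$ is {\sf thin} if it takes only the values $0$ and $1$. In this
case the sequences $\bi$ are the orderings of the support $P$. For $a\in P$ let
$y_a$ be the sum of the elements $x_k1_\bi$ with $i_k=a$.

\begin{Point}[Hu--Lin \cite{HL}]\label{HuLin}
If $\beta$ is thin then, over any field, the centre $Z(\R_\beta)$ is generated
by the elements $y_a$.
\end{Point}

Finally, a finite dimensional commutative algebra $Z$ is uniquely a product of
local algebras. We write $[Z]$ for the sum of these factors in the rational
vector space with basis the isomorphism classes of local algebras.

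\section{The isomorphisms}

By (\ref{expand}), in order to construct isomorphisms we need only count
subgraphs. The first step is a form of Kocay's lemma \cite{Ko}.

\begin{Lemma}\label{kocay}
The function $N_P$ is a rational linear combination of products
$N_{P_1}\cdots N_{P_k}$ in which each $P_j$ is connected and
$\sum_j|P_j|\le|P|$.
\end{Lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the components of $P$. Their product of counting
functions counts sequences of $k$ subgraphs. Sorting the sequences by the
subgraph induced on their union gives
$N_{P_1}\cdots N_{P_k}=\sum_{P'}c_{P'}N_{P'}$, where $|P'|\le|P|$ and the
integers $c_{P'}$ do not depend on $\Gamma$. Here $c_P>0$, and every other $P'$
which occurs has fewer than $k$ components. Now use induction on $k$.
\end{proof}

Suppose that the components of $\Gamma$ are lines or cycles. For a non--zero
word $w$ let $W_w(\Gamma)$ be the number of ways to choose a vertex and one of
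the two directions so that the successive weights spell $w$. If $\bar w$ is the
reverse of $w$ then
\begin{equation}\label{words}
W_w=W_{\bar w}\quad\text{and}\quad W_w=\sum_{a\ge0}W_{wa}.
\end{equation}

\begin{Proposition}\label{count}
Let $\Gamma=\Gamma_\Pi$ and $\Gamma'=\Gamma_{\Pi'}$. The following are
equivalent.
\begin{enumerate}
\item $\Pi$ and $\Pi'$ have the same $n$--profile.
\item $N_P(\Gamma)=N_P(\Gamma')$ whenever $|P|\le n$.
\item $N_P(\Gamma)=N_P(\Gamma')$ whenever $|P|\le n$ and $P$ is a reduced path
or a full cycle.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\Delta(w)=W_w(\Gamma)-W_w(\Gamma')$. By (\ref{words}), (i) holds if and
only if $\Delta$ vanishes on all non--zero words of length at most $n$. The
finite connected subgraphs of $\Gamma$ and $\Gamma'$ are paths with fewer than
$e$ vertices and cycles of length $e$. If the weights of such a graph $P$ spell
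$w$ then $W_w$ is a positive multiple of $N_P$, by a factor depending only on
$w$ and $e$. So (i) implies (ii) by Lemma~\ref{kocay}, and (ii) clearly implies
(iii).

Assume (iii). We show that $\Delta(w)=0$ for words of length at most
$\min(n,e)$ by induction on the number of zeros in $w$. If $w$ is not covered by
(iii) then we may assume that $w=v0$, after reversing $w$, or rotating it if it
has length $e$. Then $\Delta(w)=\Delta(v)-\sum_{a>0}\Delta(va)=0$. A word of
length greater than $e$ occurs only if it has period $e$, and then it occurs as
often as its first $e$ letters do. This gives (i).
\end{proof}

Together with (\ref{expand}) and (\ref{HR}), the Proposition shows that (i)
implies (ii) in Theorem~\ref{main}. The implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv) implies (v) because
the centre is a derived invariant \cite{Ri1}.

\section{The centres of thin blocks}

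We now prove that (v) implies (i). We begin by describing $Z(\R_\beta)$, for
thin $\beta$, in terms of the cuts of a graph. The algebras which appear are
known from the theory of box splines \cite{HR} and as cohomology rings of toric
hyperk\"ahler varieties \cite{HS}. Lemma~\ref{cuts} is standard in that
setting, and Proposition~\ref{centre} is in the spirit of \cite{BLPW,HMSW}. We
include proofs which work in every characteristic.

Let $G$ be a finite graph with a root $*$, allowing loops and multiple edges.
Let $S$ be the polynomial ring over $R$ in variables $y_i$ of degree one,
indexed by the other vertices, and put $y_*=0$. If the edge $\eps$ joins $i$ to
$j$ let $\ell_\eps=\pm(y_i-y_j)$. For a non--empty set $K$ of non--root
vertices, let $g_K$ be the product of the $\ell_\eps$ over the edges with
exactly one end in $K$, and let $p_K$ be the point at which $y_i=1$ for
$i\in K$ and $y_i=0$ otherwise. Let $I(G)$ be the ideal generated by the $g_K$
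and put $A(G)=S/I(G)$. Call $K$ a {\sf bond} if both $K$ and its complement in
$G$ are connected. Write $\tau(G)$ for the number of spanning trees of $G$.

\begin{Lemma}\label{cuts}
\begin{enumerate}
\item If $G$ is connected then the $g_K$, for $K$ a bond, are a minimal set of
generators of $I(G)$. For bonds $K$ and $K'$ we have $g_{K'}(p_K)\ne0$ if and
only if $K=K'$.
\item If $\eps$ is not a loop then $A(G)/(\ell_\eps)\cong A(G/\eps)$, and
multiplication by $\ell_\eps$ induces a surjection
$A(G\setminus\eps)\to\ell_\eps A(G)$.
\item $\dim A(G)\le\tau(G)$. If equality holds then the surjections in
{\rm(ii)} are bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
The bonds correspond to the minimal edge cuts, and every edge cut contains a
minimal one. Also, $\ell_\eps(p_K)\ne0$ exactly when $\eps$ is in the cut of
$K$. This proves (i). The cuts of $G/\eps$ are the cuts of $G$ which avoid
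$\eps$, and $\ell_\eps I(G\setminus\eps)\subseteq I(G)$. This proves (ii). Part
(iii) is clear if all edges are loops, and in general it follows by induction
from (ii) and $\tau(G)=\tau(G/\eps)+\tau(G\setminus\eps)$.
\end{proof}

For a finite weighted graph $P$ let $\hat P$ be the connected graph obtained by
joining each vertex $i$ to a new root by $m_i$ edges. Put $Z_P=A(\hat P)$. This
local algebra is the tensor product of the corresponding algebras for the
components of $P$. It is unchanged if an end vertex of weight zero is deleted
from a path, since the edge at that vertex has $\ell_\eps\in I(\hat P)$.

\begin{Proposition}\label{centre}
If $\beta$ is thin with support $P$ then $Z(\R_\beta)\cong Z_P$, and
$\dim Z_P=\tau(\hat P)$. If $P$ is a path of weight $r$ then $Z_P$ vanishes in
degrees $r$ and higher.
\end{Proposition}

\begin{proof}
Before the cyclotomic relations are imposed, the space between $1_\bi$ and
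$1_\bk$ is a free $S$--module on one product of crossings $\psi_{\bi\bk}$, by
the basis theorem of \cite{KL,Rou}. The relations give
$\psi_{\bi\bj}\psi_{\bj\bk}=\pm\prod\ell_\eps\cdot\psi_{\bi\bk}$, where $\eps$
runs over the edges of $P$ whose ends occur in one order in $\bi$ and $\bk$ and
in the other order in $\bj$. Hence
$1_\bi\R_\beta1_\bk\cong S/J_{\bi\bk}$, where $J_{\bi\bk}$ has one generator
$h_a$ for each $a\in P$: the product of the $\ell_\eps$ over the edges of
$\hat P$ which join $a$ to the root, or to a vertex preceding $a$ in both $\bi$
and $\bk$. Indeed, $\psi_{\bi\bj}y_a^{m_a}\psi_{\bj\bk}$ is a multiple of
$h_a\psi_{\bi\bk}$ whenever $\bj$ starts with $a$, and it is
$\pm h_a\psi_{\bi\bk}$ if $\bj$ is obtained from $\bi$ by moving $a$ to the
front. Consequently $Z(\R_\beta)$ is the kernel of
$$\phi:\prod_\bi S/J_{\bi\bi}\longrightarrow\prod_{\bi,\bk}S/J_{\bi\bk},
  \qquad(z_\bi)\longmapsto(z_\bi-z_\bk).$$
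If $a$ is the first element of $K$ in $\bi$ then the generator $h_a$ of
$J_{\bi\bi}$ divides $g_K$. So by (\ref{HuLin}) the centre is a quotient of
$Z_P$. By Lemma~\ref{cuts}(iii), the first two claims follow once we show that
$\dim\ker\phi\ge\tau(\hat P)$.

Replace every $\ell_\eps$ by $\ell_\eps-t_\eps$, for independent indeterminates
$t_\eps$. Up to sign, $h_a$ is monic in $y_a$ and its other variables precede
$y_a$ in $\bi$. So $\phi$ deforms to a map between free $R[t]$--modules of
finite rank, and it is enough to bound the dimension of the kernel over $R(t)$.
A spanning tree of $\hat P$ determines a unique point at which
$\ell_\eps=t_\eps$ for all of its edges, and distinct trees give distinct
points. This point is a zero of the deformed $J_{\bi\bi}$ if every vertex
follows its parent in $\bi$. Therefore the diagonal image of the polynomial
ring, which lies in the kernel, has dimension at least $\tau(\hat P)$.

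Finally, $S/J_{\bi\bi}$ is spanned by monomials in which the exponent of $y_a$
is less than $\deg h_a$. For a path of weight $r$ we have
$\sum_a(\deg h_a-1)=r-1$.
\end{proof}

Two graded local algebras which are generated in degree one and are isomorphic
are also isomorphic as graded algebras, as one sees from their radical
filtrations. So if $I(\hat P)$ contains no non--zero linear form then the
abstract algebra $Z_P$ determines $|P|$, and it determines $I(\hat P)$ up to a
linear change of variables. In particular, it determines the number of bonds
and the degrees of their polynomials. The next two results recover $P$ itself;
for a result of this kind about a different algebra attached to a graph, see
\cite{Ne}.

\begin{Proposition}\label{paths}
If $P$ and $P'$ are reduced paths and $Z_P\cong Z_{P'}$ then $P\cong P'$.
\end{Proposition}

\begin{proof}
Let $P$ have vertices $1,\dots,s$ and weight $r$. If $r=1$ then $Z_P=R$.
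Suppose that $r\ge2$. Put $y_0=y_{s+1}=0$ and, for $1\le i\le s$ and
$0\le k\le s$,
$$c_i=m_i-\delta_{i1}-\delta_{is},\qquad t_k=c_1+\dots+c_k,\qquad
  u_k=y_k-y_{k+1}.$$
Then $0=t_0\le\dots\le t_s=r-2$. The bonds are the intervals $(a,b]$ with
$0\le a<b\le s$, and
$$g_{(a,b]}=\pm u_au_b\prod_{a<i\le b}y_i^{c_i}
  \quad\text{has degree}\quad t_b-t_a+2.$$
Thus $Z_P\ne R$, and $Z_P$ determines $s$ and the multiset of differences
$t_b-t_a$. The largest difference gives $r$. If $r=2$ this determines $P$, so
assume that $r>2$.

Let $p\ne0$ be a common zero of the elements of $I(\hat P)$ of degree less than
$r$; one such point is $p_P$. If $(a,b]$ is a maximal interval on which $p$ is
constant and non--zero then $g_{(a,b]}(p)\ne0$, so $t_a=0$ and $t_b=r-2$. Two
such intervals cannot be disjoint, so $p$ is a multiple of $p_{(a,b]}$. At $p$
all of the $y_i$ with $c_i>0$ are non--zero, and $u_k$ is non--zero only for
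$k=a,b$. Hence, for $j<r$, the differentials at $p$ of the elements of
$I(\hat P)$ of degree at most $j$ span the same space as
$$\{\,u_k\mid k\ne a,b\text{ and }\min(t_k,r-2-t_k)+2\le j\,\}.$$
These forms are linearly independent, and every $k\ne a,b$ appears when
$j=r-1$. The minimum is zero for $k=a,b$. So, whichever $p$ we take, the
dimensions of these spaces determine the multiset of the numbers
$\min(t_k,r-2-t_k)$ for $0\le k\le s$.

Put $\gamma(z)=\sum_{k=0}^sz^{2t_k-r+2}$. We have shown that $Z_P$ determines
both $\gamma(z)\gamma(z^{-1})$ and $\gamma(z)+\gamma(z^{-1})$. As
$\Z[z,z^{-1}]$ is a domain, it determines the pair
$\{\gamma(z),\gamma(z^{-1})\}$. This gives the weights of $P$ up to reversal.
\end{proof}

\begin{Proposition}\label{cycles}
If $P$ and $P'$ are full cycles of length $e$ and $Z_P\cong Z_{P'}$ then
$P\cong P'$.
\end{Proposition}

\begin{proof}
Let $r$ be the weight of $P$, let $m$ be the least weight of a vertex, and put
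$I=I(\hat P)$. The bonds are $P$, with $\deg g_P=r$, and the $e(e-1)$ proper
arcs $K$, for which $\deg g_K$ is two more than the weight of $K$. These degrees
add up to $r+\binom e2(r+4)$. So $Z_P$ determines $r$, and then the multiset of
weights of the arcs, and hence $m$. If $e\le3$ then the $e-1$ smallest arc
weights are the $e-1$ smallest vertex weights, and $P$ is determined. Suppose
that $e\ge4$ and let $M$ be the set of vertices of weight $m$. We describe the
lines $Ry_i$, for $i\in M$, in terms of $I$ alone.

First, $Rp_P$ is the set of points at which all elements of $I$ of degree less
than $r$ vanish to order at least two. Each $g_K$ with $K$ a proper arc has two
factors which vanish on this line. Conversely, let $p$ be such a point. Each
$g_{\{i\}}$ has degree $m_i+2<r$, so if $y_i(p)\ne0$ then $p$ takes the same
value at both neighbours of $i$. Hence $p$ is constant.

Next, let $p\notin Rp_P$ be a common zero of the elements of $I$ of degree less
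than $r-m+2$. A maximal arc $K$ on which $p$ is constant and non--zero has
$g_K(p)\ne0$, so its weight is at least $r-m$. Thus $K=P\setminus\{i\}$ for
some $i\in M$, and $p$ is a multiple of $p_K$. Conversely, these points are
common zeros by Lemma~\ref{cuts}(i). So $I$ determines the set of planes
$D_i=\langle p_P,p_{P\setminus\{i\}}\rangle$, for $i\in M$.

The part of $I$ of degree $m+2$ has basis $\{g_{\{i\}}\mid i\in M\}$, and
$g_{\{i\}}$ vanishes on $D_k$ if and only if $k\ne i$. This determines each
$g_{\{i\}}$ up to a scalar. Its only linear factor which is non--zero at $p_P$
is $y_i$.

It follows that $Z_P/(y_i)\cong Z_{P'}/(y_{i'})$ for some vertices $i$ and $i'$
of weight $m$. By Lemma~\ref{cuts}(ii), $Z_P/(y_i)\cong Z_{P_i}$, where $P_i$ is
the path obtained by deleting $i$ and adding one to the weight of each of its
neighbours. So $P_i\cong P'_{i'}$ by Proposition~\ref{paths}, and therefore
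$P\cong P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (v), and put $\Gamma=\Gamma_\Pi$ and $\Gamma'=\Gamma_{\Pi'}$. By
induction on $n$ and Proposition~\ref{count}, we may suppose that
$N_P(\Gamma)=N_P(\Gamma')$ whenever $|P|<n$. It remains to prove this equality
when $|P|=n$ and either $n<e$ and $P$ is a reduced path, or $n=e$ and $P$ is a
full cycle. By (\ref{expand}) and Proposition~\ref{centre},
$$\sum_{|P'|=n}\big(N_{P'}(\Gamma)-N_{P'}(\Gamma')\big)[Z_{P'}]=0.$$
So it suffices to show that if $P'$ is a subgraph of $\Gamma$ or $\Gamma'$ with
$|P'|=n$ and $Z_{P'}\cong Z_P$ then $P'\cong P$.

This is clear for $n=1$, so let $n\ge2$. Then $I(\hat P)$ contains no non--zero
linear form. Hence neither does $I(\hat P')$, and the two graphs have the same
number of bonds. This number is $\binom{n+1}2$ if $n<e$, and $n(n-1)+1$ if
$n=e$. A disconnected union of paths with $n$ vertices has at most
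$\binom n2+1$ non--empty connected subsets, so $P'$ is connected. If $n<e$ then
$P'$ is a path. It is reduced because $I(\hat P')$ contains no linear form, and
Proposition~\ref{paths} applies. If $n=e$ then $P'$ is a cycle in which the
complement of every vertex is a bond. So $P'$ is full and
Proposition~\ref{cycles} applies.
\end{proof}

\section{Algebras of a single rank}

Throughout this section $n<e$. The first part of Theorem~\ref{single} follows
by looking at the blocks which contain one dimensional representations.

\begin{proof}[Proof of Theorem~\ref{single}{\rm(i)}]
By Theorem~\ref{main} we need only prove the ``only if'' statement, for
$n\ge2$. By (\ref{disjoint}), a one dimensional representation of
$\R_n(\Gamma_\Pi)$ comes from a single component of $\Gamma_\Pi$. In terms of
(\ref{BKiso}), it sends $T_0$ to a parameter $v$, and it sends
$T_1,\dots,T_{n-1}$ all to $q$ or all to $-1$. These two choices differ since
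$e>2$, and $L_k$ acts as $q^{\pm(k-1)}v$. So these representations correspond
to the choices of a vertex of positive weight and a direction. Each belongs to
the thin block supported on the path of $n$ vertices which starts in that way.
The weights of this path spell $w0\cdots0$, where $w$ is the word of a reduced
path $P$, and the block has centre $Z_P$.

Suppose that $\H_{q,\Pi}(n)\cong\H_{q,\Pi'}(n)$, and define $\Delta$ as in the
proof of Proposition~\ref{count}. Counting the one dimensional representations
in blocks with centre $Z_P$, and using Proposition~\ref{paths}, gives
$$\Delta(w0^{n-|P|})+\Delta(\bar w0^{n-|P|})=0.$$
By (\ref{words}), $\Delta(w)-\Delta(w0^{n-|P|})$ is the sum of the
$\Delta(w0^ja)$ with $a>0$ and $j<n-|P|$, and similarly for $\bar w$. These are
words of longer reduced paths. So $2\Delta(w)=0$ by downward induction on
$|P|$, and Proposition~\ref{count} completes the proof.
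\end{proof}

We turn to part (ii). The algebras $\R_n(\Gamma)$ are defined over the
rationals, and taking centres commutes with field extension. By the
Nullstellensatz, two finite dimensional rational algebras which become
isomorphic over some field become isomorphic over $\C$. \emph{For the rest of
this section we therefore take $R=\C$.}

We need the centres of all blocks supported on paths. Let $\lambda$ be a
partition and $\mu$ a composition of the same integer, each with $N$ parts,
some of which may be zero. Let $\mu^+$ be the decreasing rearrangement of
$\mu$. Take disjoint sets of variables of degree one, of sizes
$\mu_1,\dots,\mu_N$. For $K\subseteq\{1,\dots,N\}$ let $h_j(K)$ be the $j$th
complete symmetric function in the sets indexed by $K$, and put
$$b(K)=\lambda_1+\dots+\lambda_{|K|}-\sum_{i\in K}\mu_i.$$
Let $C^\lambda_\mu$ be the algebra of polynomials which are symmetric in each
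set of variables, modulo the $h_j(K)$ with $j>b(K)$. Permuting the parts of
$\mu$ does not change this algebra. Let $\theta$ be a nilpotent operator on
$\C^{|\lambda|}$ with $\dim\ker\theta^k=\lambda_1+\dots+\lambda_k$. The
{\sf Spaltenstein variety} $X^\lambda_\mu$ consists of the flags
$0=F_0\subseteq\dots\subseteq F_N=\C^{|\lambda|}$ such that
$\dim F_i/F_{i-1}=\mu_i$ and $\theta F_i\subseteq F_{i-1}$.

\begin{Point}[{Brundan--Ostrik \cite[Theorem~1.1 and section~2]{BO}}]
\label{spalt}
The projective variety $X^\lambda_\mu$ is non--empty if and only if
$\mu^+\trianglelefteq\lambda$. In this case its dimension is
$\sum_i\binom{\lambda_i}2-\sum_i\binom{\mu_i}2$, and
$C^\lambda_\mu\cong H^*(X^\lambda_\mu,\C)$. Up to sign, the $i$th set of
variables corresponds to the Chern roots of $F_i/F_{i-1}$.
\end{Point}

Now let $\beta$ be a function on a weighted path with vertices $1,\dots,N-1$.
Put $\beta_0=\beta_N=0$ and, for $1\le i\le N$,
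$$\lambda_i=m_i+\dots+m_{N-1}\quad\text{and}\quad
  \mu_i=\lambda_i-\beta_i+\beta_{i-1}.$$
Thus $\lambda_N=0$ and $\beta_k=\sum_{i\le k}(\lambda_i-\mu_i)$. By \cite{BK},
a non--zero $\R_\beta$ is a block of a degenerate cyclotomic Hecke algebra, so
Brundan's results on the centres of those algebras take the following form.

\begin{Point}[Brundan \cite{B1,B2}]\label{brundan}
We have $\R_\beta\ne0$ if and only if $\mu$ is a composition with
$\mu^+\trianglelefteq\lambda$, and then $Z(\R_\beta)\cong C^\lambda_\mu$. If
$\Gamma$ is a line of weight $r$ then $\dim Z(\R_n(\Gamma))$ is the number of
$r$--multipartitions of $n$.
\end{Point}

A {\sf pattern} is a finite weighted graph $Y$, possibly empty, whose
components are reduced paths of weight at least two. If the components $P_a$
have weights $r_a$, put $d_a=r_a-1$ and $d(Y)=\sum_ad_a$. The degree one part
of $Z_Y=\bigotimes_aZ_{P_a}$ is $V=\bigoplus_aV_a$, where $V_a$ is the degree
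one part of $Z_{P_a}$. Let $U_a=\bigoplus_{a'\ne a}V_{a'}$.

\begin{Lemma}\label{powers}
If $0\ne\xi\in V_a$ then $\xi^{d_a}\ne0$. Consequently $Z_Y$ has top degree
$d(Y)$, and $\{\xi\in V\mid\xi^{d(Y)}=0\}=\bigcup_aU_a$.
\end{Lemma}

\begin{proof}
Write $\xi=\sum c_iy_i$ and $r=r_a$. Contracting all of the edges of $P_a$ maps
$Z_{P_a}$ onto $\C[y]/(y^r)$ and $\xi$ to $(\sum c_i)y$. This suffices if
$\sum c_i\ne0$. Otherwise, some partial sum $c=c_1+\dots+c_k$ is non--zero.
Contract all edges of $P_a$ except the $k$th. This gives a path with two
vertices, of positive weights $j$ and $r-j$, and $\xi$ maps to $c(y-y')$. By
Lemma~\ref{cuts}(iii) and Proposition~\ref{centre}, multiplication by $y-y'$
embeds $\C[y,y']/(y^j,y'^{\,r-j})$ in the algebra of this path. In the former
ring $(y-y')^{r-2}=\pm\binom{r-2}{j-1}y^{j-1}y'^{\,r-j-1}\ne0$, so
$\xi^{r-1}\ne0$.

By Proposition~\ref{centre}, $Z_{P_a}$ has top degree $d_a$. So
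$(\sum_a\xi_a)^{d(Y)}$ is a positive multiple of $\prod_a\xi_a^{d_a}$ for any
$\xi_a\in V_a$, and the other claims follow.
\end{proof}

In particular, a graded automorphism of $Z_Y$ permutes the $U_a$, and hence
also the $V_a$.

\begin{Lemma}\label{factors}
Suppose that $Y$ is a pattern and that $Z_Y$ is isomorphic, as an ungraded
algebra, to $B=\bigotimes_bB_b$, where each $B_b$ has the form
$C^\lambda_\mu$. Then the components of $Y$ can be divided into patterns $Y_b$
such that $B_b\cong Z_{Y_b}$ as graded algebras.
\end{Lemma}

\begin{proof}
We may assume that $Y$ is not empty. By (\ref{spalt}), some power of an ample
class is non--zero in the top degree $d'_b$ of $B_b$. Comparing Loewy lengths
shows that $B$ has top degree $d=d(Y)$. Let $\m$ be the maximal ideal of $Z_Y$.
By Lemma~\ref{powers}, an element of $\m$ with non--zero linear part does not
annihilate $\m^{d-1}$. The elements of $B$ of degree at least two do annihilate
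the $(d-1)$th power of its maximal ideal, so they lie in the square of that
ideal. Hence $B$, and each $B_b$, is generated in degree one, and we may
identify $B$ with $Z_Y$ as a graded algebra.

Let $V'_b$ be the degree one part of $B_b$ and put
$U'_b=\bigoplus_{b'\ne b}V'_{b'}$. By Lemma~\ref{powers},
$$\bigcup_aU_a=\{\xi\in V\mid\xi^d=0\}
  =\bigcup_b\big(U'_b+\{\xi\in V'_b\mid\xi^{d'_b}=0\}\big).$$
Each $U_a$ is irreducible, so it lies in one of the sets on the right, say the
one indexed by $\pi(a)$. That set then contains $U_a+U'_{\pi(a)}$. As $U_a$ is a
maximal linear subspace of the union, $U'_{\pi(a)}\subseteq U_a$. Therefore
$V'_b\subseteq\bigoplus_{\pi(a)=b}V_a$ for every $b$, and equality holds by
counting dimensions. Take $Y_b$ to be the union of the $P_a$ with $\pi(a)=b$.
\end{proof}

The next result is the key to this section.

\begin{Proposition}\label{thin}
Suppose that the support of $\beta$ is a path $P$, that the corresponding $\mu$
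is a partition, and that $Z(\R_\beta)\cong Z_Y$ for a pattern $Y$. Then $\beta$
is thin and $P\cong Y$.
\end{Proposition}

\begin{proof}
If $\beta$ is thin then
$m_i-\delta_{i1}-\delta_{i,N-1}=\mu_i-\mu_{i+1}\ge0$, so $P$ is a connected
pattern and $Z_P\cong Z_Y$. Then $Y$ is connected by Lemma~\ref{powers}, and
$P\cong Y$ by Proposition~\ref{paths}. So suppose, for a contradiction, that
$\beta$ is not thin.

\smallskip\noindent
\emph{Step 1. After reversing $P$ if necessary, $\mu_{N-1}=\mu_N=1$ and
$\beta_{N-2}\ge2$.}
By Lemma~\ref{factors}, $C^\lambda_\mu$ is generated in degree one. All parts
of $\mu$ are positive, as $\mu_N=\beta_{N-1}$. Modulo products of elements of
degree one, the degree two part of $C^\lambda_\mu$ is spanned by the
$h_2(\{i\})$, subject only to the relations $h_2(\{i\})=0$ for $\mu_i=1$, and
$\sum_{i\in K}h_2(\{i\})=0$ for $b(K)\le1$. A relation of the first kind follows
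from those for $K=\{1,\dots,N\}$ and $K=\{1,\dots,N\}\setminus\{i\}$. So the
indicator vectors of the sets $K$ with $b(K)\le1$ span $\C^N$.

Choose $i$ and $j\ge i+2$ such that $\beta_i,\beta_j\le1$ and $\beta_k\ge2$ for
$i<k<j$. Some $K$ with $b(K)\le1$ contains exactly one of $i+1$ and $j$. Put
$k=|K|$, so that $0<k<N$ and
$$b(K)=\beta_k+\Big(\mu_1+\dots+\mu_k-\sum_{l\in K}\mu_l\Big).$$
Hence $\beta_k=1$, and $\mu_l\ge\mu_{l'}$ whenever $l\in K$ and $l'\notin K$. In
particular, $k\le i$ or $k\ge j$. Let $r=\lambda_1$. Reversing $P$ replaces
$\lambda_l$ and $\mu_l$ by $r-\lambda_{N+1-l}$ and $r-\mu_{N+1-l}$, and $b(K)$
is unchanged if $K$ is replaced by $\{N+1-l\mid l\notin K\}$. So we may assume
that $k\ge j$. Then $K$ omits an index which is at most $j$, and it contains
one which is greater than $k$. It follows that $\mu_j=\mu_{j+1}$, and so
$$\beta_{j+1}-\beta_j=\lambda_{j+1}-\mu_{j+1}\le\lambda_j-\mu_j
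  =\beta_j-\beta_{j-1}<0.$$
As $\beta_j=1$ this forces $j+1=N$. Since $\mu_N=\beta_{N-1}$, the claim
follows.

\smallskip
Put $\nu=(1,1,\mu_1,\dots,\mu_{N-2})$, $X=X^\lambda_\nu$ and $d=\dim X$. By
Lemma~\ref{factors} we can identify the graded algebras $C^\lambda_\nu$ and
$Z_Y$. Let $\xi_1$ and $\xi_2$ be the variables attached to the line bundles
$F_1$ and $F_2/F_1$. Interchanging them, and fixing the other variables,
defines a graded automorphism $\sigma$ with $\sigma^2=1$ and
$(\sigma-1)V\subseteq\C(\xi_1-\xi_2)$.

\smallskip\noindent
\emph{Step 2. The automorphism $\sigma$ stabilizes every $V_a$.}
Otherwise $\sigma$ interchanges some $V_a$ and $V_{a'}$. As $\sigma-1$ has rank
at most one, $V_a=\C\eta$ is a line and $\sigma$ fixes the other summands
pointwise. The top degree of $Z_Y$ is spanned by the products of
$(\eta\,\sigma(\eta))^{d_a}$ with elements of the other factors, so $\sigma$
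acts trivially on it.

Now put $\rho=(2,\mu_1,\dots,\mu_{N-2})$. For $0<k<N$, any $k$ parts of $\rho$
have sum at most $\mu_1+\dots+\mu_k+1\le\lambda_1+\dots+\lambda_k$. So by
(\ref{spalt}) the variety $X^\lambda_\rho$ has an irreducible component $T$ of
dimension $d-1$. Choosing an arbitrary line in the first subspace of each flag
in $T$ gives a $\mathbb P^1$--bundle over $T$ which is contained in $X$. The
class $\xi_1-\xi_2$ has degree $\pm2$ on its fibres. Let $h$ be the pullback to
$X$ of an ample class on the variety of all flags of type $\rho$. Then
$\sigma(h)=h$, so $(\xi_1-\xi_2)h^{d-1}$ is a non--zero element of top degree
which is negated by $\sigma$. This is a contradiction.

\smallskip\noindent
\emph{Step 3. Every form of degree $r$ in $\xi_1$ and $\xi_2$ is zero.}
By Step~2, $\xi_1$ and $\xi_2$ have non--zero components in the same spaces
$V_a$. Let $D$ be the sum of the corresponding $d_a$. By Lemma~\ref{powers},
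$\xi_1^D\ne0$, and all forms in $\xi_1$ and $\xi_2$ of degree greater than $D$
vanish. But $\xi_1$ is pulled back from
$\mathbb P(\ker\theta)=\mathbb P^{r-1}$, so $D<r$.

\smallskip\noindent
\emph{Step 4. The image of $X$ in the variety of flags $(F_1,F_2)$ has
dimension at least~$r$.}
Passing to the quotient by a line $F_1\subseteq\ker\theta$ leaves
$\dim\ker\theta^k$ unchanged if $F_1\subseteq\im\theta^k$, and lowers it by one
otherwise. Take any such line, let $\bar\theta$ be the induced operator and put
$$\beta'_k=\dim\ker\bar\theta^k-(\mu_1+\dots+\mu_k)\qquad(0\le k\le N-2).$$
Then $\beta'_0=0$, all $\beta'_k\ge0$, and $\beta'_{N-2}\ge1$ by Step~1. Let $j$
be minimal such that $\beta'_k\ge1$ for $j\le k\le N-2$. Then $\beta'_{j-1}=0$,
so
$$\dim(\ker\bar\theta\cap\im\bar\theta^{j-1})
 =\dim\ker\bar\theta^j-\dim\ker\bar\theta^{j-1}=\mu_j+\beta'_j\ge2.$$
Let $F_2/F_1$ be any line in this space. For every $k\le N-2$, the $k$th power
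of the operator induced on $\C^{|\lambda|}/F_2$ has a kernel of dimension at
least $\mu_1+\dots+\mu_k$. So $(F_1,F_2)$ extends to a point of $X$, by
(\ref{spalt}). Thus the image of $X$ maps onto $\mathbb P^{r-1}$ with fibres of
positive dimension, as required.

\smallskip
By Step~4, the $r$th power of an ample class on the variety of flags
$(F_1,F_2)$ has non--zero pullback to $X$. This contradicts Step~3.
\end{proof}

It remains to recover the profile from the multiplicities of the blocks. These
are not linear functions of the profile, so we compare $\Gamma$ with a finite
list of simpler graphs. Fix $r\ge1$. Let $\mathcal G$ be the class of weighted
graphs of weight $r$ whose components are lines, or cycles of length greater
than $n$. Let $\mathcal Y$ be the finite set of isomorphism classes of patterns
with at most $n$ vertices and weight at most $r$. For $Y\in\mathcal Y$ form
$\Gamma_Y\in\mathcal G$ by extending each component of $Y$ to a line, using
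vertices of weight zero, and then adding lines of weight one until the total
weight is $r$.

Place $m_i$ distinguishable beads on each vertex $i$ of $\Gamma\in\mathcal G$.
A {\sf cluster} is a path in $\Gamma$ together with a set of beads on it which
includes a bead at each end. Its {\sf type} is the reduced path obtained by
weighting each vertex by its number of chosen beads. If $Y$ is a disjoint union
of reduced paths, let $E_Y(\Gamma)$ be the number of sets of clusters, no two
sharing a bead, whose types are the components of $Y$. For $Y,Y'\in\mathcal Y$
we have $E_Y(\Gamma_Y)>0$ and
\begin{equation}\label{triangular}
E_Y(\Gamma_{Y'})\ne0\quad\Longrightarrow\quad Y=Y'\ \text{ or }\ d(Y)<d(Y').
\end{equation}
Indeed, the clusters on a line of weight $r'$ contribute at most $r'-1$ to
$d(Y)$. If $r'\ge2$ then equality requires a single cluster which uses all of
the beads.

\begin{Lemma}\label{models}
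For every $\Gamma\in\mathcal G$ there are rational numbers $a_Y$, with sum $1$,
such that $N_P(\Gamma)=\sum_{Y\in\mathcal Y}a_YN_P(\Gamma_Y)$ whenever
$|P|\le n$.
\end{Lemma}

\begin{proof}
By (\ref{triangular}) there are $a_Y$ such that
$E(\Gamma)=\sum_Ya_YE(\Gamma_Y)$ for every function $E$ on $\mathcal G$ in the
span $\mathcal E$ of $\{E_Y\mid Y\in\mathcal Y\}$. Their sum is $1$ because
$E_\varnothing=1$. So it is enough to show that $N_P\in\mathcal E$ when
$|P|\le n$.

Let $w$ be a non--zero word of length $k\le n$. Its indicator function on
$\{0,\dots,r\}^k$ vanishes at zero, so it is a linear combination of the
functions $(m_1,\dots,m_k)\mapsto\prod_i\binom{m_i}{v_i}$ with $v\ne0$. Summing
over all vertices and directions shows that $W_w$ is a linear combination of
the $E_{P'}$, for reduced paths $P'$ with $|P'|\le k$. Hence, by
Lemma~\ref{kocay}, $N_P$ is a linear combination of products
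$E_{P_1}\cdots E_{P_k}$, for reduced paths with $\sum_j|P_j|\le n$.

Such a product counts sequences of clusters. In each sequence, repeatedly
replace two clusters which share a bead by their union. The union is again a
cluster because all cycles in $\Gamma$ have length greater than $n$. We end
with a set of clusters, no two sharing a bead, and the number of sequences
which give a particular set depends only on the types of its members. So the
product is a linear combination of functions $E_Y$ with $|Y|\le n$. Such a
function vanishes if $Y$ has weight greater than $r$. Otherwise $Y$ consists of
a pattern $Y_0\in\mathcal Y$, of weight $r_0$ say, and $j$ isolated vertices of
weight one, and then $E_Y=\binom{r-r_0}jE_{Y_0}\in\mathcal E$.
\end{proof}

Write $z(\Gamma)=[Z(\R_n(\Gamma))]$.

\begin{Lemma}\label{independent}
The elements $z(\Gamma_Y)$, for $Y\in\mathcal Y$, are linearly independent.
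\end{Lemma}

\begin{proof}
Suppose that there is a non--trivial relation, and among the patterns which
occur in it choose $Y$ with $d(Y)$ maximal. Then $Y$ is not empty, because
$z(\Gamma_\varnothing)\ne0$. Extend one component of $Y$ inside $\Gamma_Y$ by
$n-|Y|$ vertices of weight zero. The thin block on the resulting subgraph has
centre $Z_Y$. So $[Z_Y]$ occurs in $z(\Gamma_Y)$, and therefore it also occurs
in $z(\Gamma_{Y'})$ for some $Y'\ne Y$ in the relation.

By (\ref{disjoint}) and (\ref{brundan}), the non--zero algebras $Z(\R_\beta)$
for $\Gamma_{Y'}$ are local, so one of them is isomorphic to $Z_Y$. On each
component of the support of this $\beta$ replace $\mu$ by $\mu^+$. This changes
$\beta$, and possibly $|\beta|$, but not the centre. The new $\beta$ satisfies
$m_i-2\beta_i+\beta_{i-1}+\beta_{i+1}\ge0$ at every vertex, so the composition
attached to each component of its support is a partition. By
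Lemma~\ref{factors} and Proposition~\ref{thin}, this support is isomorphic to
$Y$. Hence $E_Y(\Gamma_{Y'})\ne0$, and (\ref{triangular}) contradicts the
maximality of $d(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}{\rm(ii)}]
Let $\Gamma=\Gamma_\Pi$ have weight $r$. By (\ref{expand}) and
Lemma~\ref{models}, $z(\Gamma)=\sum_Ya_Yz(\Gamma_Y)$ with $\sum_Ya_Y=1$. By
(\ref{disjoint}) and (\ref{brundan}), the dimension of each
$Z(\R_n(\Gamma_Y))$ is the number of $r$--multipartitions of $n$. So the same
is true of $Z(\R_n(\Gamma))$, and this number is strictly increasing in $r$.

Suppose that $z(\Gamma)=z(\Gamma')$, where $\Gamma'=\Gamma_{\Pi'}$. Then
$\Gamma'$ also has weight $r$, and by Lemma~\ref{independent} it has the same
coefficients $a_Y$ as $\Gamma$. Hence $N_P(\Gamma)=N_P(\Gamma')$ whenever
$|P|\le n$, so the $n$--profiles agree by Proposition~\ref{count}. The remaining
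implications were proved in section~3.
\end{proof}

\section{Necessity of the separation condition}

We finish by proving Theorem~\ref{converse}. Here $q$ may become $1$, and
parameters may become zero, in a residue field of $R$. We therefore count
simple modules, which can be done in all cases. For parameters in an
algebraically closed field $F$ let $s_\Q(t)=\sum_{k\ge0}s_kt^k$, where $s_k$ is
the number of simple $\H_{q,\Q}(k)$--modules.

\begin{Point}[Ariki--Mathas \cite{AM}]\label{simples}
Suppose that $\Q$ is non--empty and lies in one orbit of multiplication by $q$
on $F$.
\begin{enumerate}
\item If $q=1$, or the orbit is $\{0\}$, then $s_k$ is the number of simple
modules of the Iwahori--Hecke algebra $\H_q(\mathfrak S_k)$.
\item Otherwise, let $V(\Lambda)$ be the irreducible integrable module of
highest weight $\Lambda=\sum m_i\Lambda_i$ for the Kac--Moody algebra of
$\Gamma_{(\Q)}$. Then $s_k=\sum_{|\beta|=k}\dim V(\Lambda)_{\Lambda-\beta}$,
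where $\beta$ is identified with $\sum\beta_i\alpha_i$.
\end{enumerate}
\end{Point}

\begin{Proposition}\label{fewer}
Suppose that $\Pi$ is a partition of $\Q$ and that $f_\Pi(q,\Q)=0$ in $F$. Then
$\H_{q,\Q}(n)$ has fewer simple modules than $\H_{q,\Pi}(n)$.
\end{Proposition}

\begin{proof}
We show that $s_\Q\le\prod_\alpha s_{\Q_\alpha}$ coefficientwise, with strict
inequality at $t^n$ if $f_\Pi(q,\Q)=0$. By \cite[Theorem~1.1]{DM} both sides are
products over the $q$--orbits, of series with constant term $1$ and
non--negative coefficients. So we may assume that $\Q$ lies in one orbit and
that $\Pi$ has $\kappa\ge2$ parts, all non--empty. In case (i) of
(\ref{simples}) we are comparing $s_\Q$ with $s_\Q^\kappa$. As all coefficients
of $s_\Q$ are positive, the claim is clear.

In case (ii) let $\Lambda^\alpha$ be the highest weight attached to
$\Q_\alpha$. Then $V(\Lambda)$ embeds in $\bigotimes_\alpha V(\Lambda^\alpha)$,
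which gives the inequality. Let $M$ be the quotient. Assuming that
$f_\Pi(q,\Q)=0$, we must show that $M_{\Lambda-\beta}\ne0$ for some $\beta$ with
$|\beta|=n$. The module $M$ is integrable of positive level, so each of its
weights is positive on some simple coroot, and the corresponding Chevalley
generator $f_i$ is injective on that weight space. It is therefore enough to
find such a $\beta$ with $|\beta|\le n$.

Choose parameters $Q$ and $q^aQ$ in different parts, say $\Q_1$ and $\Q_2$, with
$a\ge0$ minimal. Then $a<n$ and $2a\le e$. Label the vertex $q^iQ$ by $i$ and
put $\beta=\alpha_0+\dots+\alpha_a$. If $v_\alpha$ is a highest weight vector of
$V(\Lambda^\alpha)$ then the $a+2$ vectors
$$(f_{k-1}\cdots f_0v_1)\otimes(f_k\cdots f_av_2)\otimes v_3\otimes\dots\otimes
  v_\kappa,\qquad0\le k\le a+1,$$
are linearly independent and have weight $\Lambda-\beta$. On the other hand,
$m_i=0$ for $0<i<a$, by the minimality of $a$. Also, the vertices $0$ and $a$
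are not adjacent if $a\ge2$. So a non--zero monomial vector in
$V(\Lambda)_{\Lambda-\beta}$ is obtained by applying $f_0,f_1,\dots$ and
$f_a,f_{a-1},\dots$ in order from the two ends. By the commutation relations it
depends only on which generator is applied last. Hence
$\dim V(\Lambda)_{\Lambda-\beta}\le a+1$, and $M_{\Lambda-\beta}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
If $f_\Pi(q,\Q)$ is a unit then the algebras are Morita equivalent by
\cite[Theorem~1.1]{DM}, and hence derived equivalent. Conversely, suppose that
they are derived equivalent and that $f_\Pi(q,\Q)$ lies in a maximal ideal of
$R$. Let $F$ be an algebraic closure of the residue field. Both algebras are
free over $R$ by \cite{AK}, so they remain derived equivalent after extending
scalars to $F$, by \cite[Theorem~2.1]{Ri2}. They then have the same number of
simple modules \cite{Ri1}, contrary to Proposition~\ref{fewer}.
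\end{proof}

\end{document}
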